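\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\title{Analysis of an electrolyte flow near a charged wall:\\ the Helmholtz--Smoluchowski slip law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an electrolyte flowing along charged walls, modelled by the nonlinear Nernst--Planck--Poisson--Stokes system. We prove that, in the limit of small Debye length, the electric double layer acts on the bulk through the slip law of Helmholtz and Smoluchowski, completed by a diffusio-osmotic term. The walls may have any smooth shape, and neither their charge nor the applied field has to be small. If no salt is injected, the error estimate holds uniformly for all times. We also comment on electrophoresis.
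\end{abstract}

\section{Introduction}

An electrolyte in contact with a charged solid is almost neutral, except in a thin \emph{double layer} where counter-ions accumulate. An electric field pulls on this layer and sets the whole liquid in motion. For two ionic species of valences $\pm1$, the standard dimensionless model is
\begin{equation}\label{main}
\begin{aligned}
\pa_t c_\pm+u\cdot\na c_\pm-D_\pm\dv(\na c_\pm\pm c_\pm\na\phi)&=S &&\text{in }\Omega,\\
-2\eps^2\Delta\phi&=c_+-c_- &&\text{in }\Omega,\\
-\Delta u+\na p=\Delta\phi\,\na\phi,\qquad \dv u&=0 &&\text{in }\Omega,\\
u=0,\qquad \pa_\nu c_\pm\pm c_\pm\pa_\nu\phi=0,\qquad \eps\,\pa_\nu\phi&=\sigma &&\text{on }\Gamma=\pa\Omega .
\end{aligned}
\end{equation}
The unknowns are the concentrations $c_\pm$, the electric potential $\phi$, the velocity $u$ and the pressure $p$. The first line transports the ions, with diffusivities $D_\pm>0$ and a source of salt $S$. The second is Gauss's law, and $\eps$ is the Debye length divided by the size of the system. The third is the Stokes equation with the Coulomb force. In the last line, $\nu$ is the outer normal: the liquid sticks to the wall, which is impermeable to ions and carries the charge $\sigma$. Potentials are measured in units of the thermal voltage, and $\sigma$ is scaled so that the potential drop across the layer is of order one.

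The limit $\eps\to0$ has been approached from two sides.
\begin{itemize}
\item In physics, the layer is replaced by a wall law. Helmholtz \cite{Helm} and Smoluchowski \cite{Smol} predicted that the liquid appears to slip, with a velocity proportional to the tangential electric field. A second term, driven by gradients of salt, goes back to Derjaguin and his collaborators \cite{DDK}, see also \cite{PAEL}. This law is the basis of the theory of electro-osmosis and of phoretic motion \cite{And}. It can be read off from explicit solutions in straight, uniformly charged channels. In general it rests on formal matched asymptotics \cite{RZ,Yar}.
\item In mathematics, well-posedness and return to equilibrium at fixed $\eps$ are studied in \cite{BFS,CI}, among others. Quasineutral limits are justified in \cite{Li} without walls, and in \cite{WJL} with boundary layers that create no slip. The vanishing of the charge in the interior is proved in \cite{CIL}. In porous media, the equations linearized at equilibrium are homogenized in \cite{AMP}, and thin layers at equilibrium are analysed in \cite{ADMP}.
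\end{itemize}
To our knowledge, the slip law has not been rigorously derived from \eqref{main}. This is the aim of the present paper.

Our starting point is the work of G\'erard-Varet and Mecherbet \cite{GM} on sedimentation. They show that a thin layer along a wall, in which the force density differs from its bulk value, acts on the bulk through a wall law. They use two tools: a duality argument, in which the velocity is tested against a Stokes flow vanishing on the wall, and a two-scale expansion. We use the same two tools. The new difficulty is that the force in the layer is itself an unknown, transported by the flow that it creates. Its size is $\eps^{-2}$ along the wall and $\eps^{-3}$ across it.

We work under the following assumptions.
\begin{itemize}
\item $\Omega$ is a connected open subset of $\T^3=\R^3/\mathbb Z^3$, with smooth nonempty boundary. This covers periodic channels, pipes and porous media. The charge $\sigma\in C^\infty(\Gamma)$ is arbitrary.
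\item A mean electric field $E(t)\in\R^3$ is applied: $\phi+E(t)\cdot x$ is periodic, and so are $c_\pm,u,p$. The data $E$ and $S$ are smooth and vanish for $t\le0$.
\item The electrolyte starts from rest, in Poisson--Boltzmann equilibrium:
\begin{equation}\label{init}
c_\pm|_{t=0}=e^{\mp\phi^{eq}},\qquad \eps^2\Delta\phi^{eq}=\sinh\phi^{eq}\ \text{ in }\Omega,\qquad \eps\pa_\nu\phi^{eq}=\sigma\ \text{ on }\Gamma .
\end{equation}
\end{itemize}
We write $(c^\eps_\pm,\phi^\eps,u^\eps)$ for the solution of \eqref{main}--\eqref{init}, and describe it in two steps.

\paragraph{Step 1: wall law.}
Let $D=\frac{2D_+D_-}{D_++D_-}$ and $\beta=\frac{D_--D_+}{D_++D_-}$. The limit system is
\begin{equation}\label{limit}
\begin{aligned}
\pa_tc^0+u^0\cdot\na c^0-D\Delta c^0=S,\qquad \dv(c^0\na\phi^0)&=\beta\Delta c^0 &&\text{in }\Omega,\\
-\Delta u^0+\na p^0=\Delta\phi^0\,\na\phi^0,\qquad \dv u^0&=0 &&\text{in }\Omega,\\
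\pa_\nu c^0=\pa_\nu\phi^0&=0&&\text{on }\Gamma,
\end{aligned}
\end{equation}
with $\phi^0+E\cdot x$ periodic, together with the slip law
\begin{equation}\label{slip}
u^0=\zeta\,\na_\Gamma\phi^0-4\log\cosh(\zeta/4)\,\na_\Gamma\log c^0\quad\text{on }\Gamma,\qquad\text{where }\ 2\sqrt{c^0}\,\sinh(\zeta/2)=\sigma .
\end{equation}
Here $\na_\Gamma$ is the tangential gradient, and $\zeta$ is called the zeta potential. The layer is described by the classical profiles
\begin{equation}\label{profiles}
\Phi^0=4\artanh\big(\tanh(\zeta/4)\,e^{-\sqrt{c^0}s}\big),\qquad
U^0=4\log\cosh(\Phi^0/4)\,\na_\Gamma\log c^0-\Phi^0\,\na_\Gamma\phi^0,
\end{equation}
which are functions of $t$, $y\in\Gamma$ and $s\ge0$. Let $d(x)$ be the distance from $x$ to $\Gamma$, and $y(x)$ the nearest point of $\Gamma$. For a profile $F$, we set
$$F_\eps(t,x)=\kappa(d(x))\,F\big(t,y(x),d(x)/\eps\big),$$
where $\kappa$ is a fixed cut-off with small support, equal to $1$ near $0$.

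\begin{thm}\label{thm1}
Let $(c^0,\phi^0,u^0)$ be a smooth solution of \eqref{limit}--\eqref{slip} for $t\le T$, with $c^0>0$, and $c^0=1$ for $t\le0$. There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, problem \eqref{main}--\eqref{init} has a unique solution with $c^\eps_\pm\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$, and for all $t\in[0,T]$,
\begin{equation}\label{estimate}
\|u^\eps-u^0-U^0_\eps\|_{L^\infty}+\|\phi^\eps-\phi^0-\Phi^0_\eps\|_{L^\infty/\R}+\sum_\pm\|c^\eps_\pm-c^0e^{\mp\Phi^0_\eps}\|_{L^2}\le C\eps .
\end{equation}
In particular, $u^\eps-u^0=O(\eps)$ in $L^1(\Omega)$ and uniformly on compact subsets of $\Omega$.
\end{thm}

\begin{itemize}
\item No smallness is required of $\sigma$, $E$, $S$ or $1/D_\pm$.
\item The proof gives an expansion of the solution to any order in $\eps$.
\item Every smooth $c^0>0$ with $\pa_\nu c^0=0$, equal to $1$ for $t\le0$, solves \eqref{limit}--\eqref{slip} for a suitable $S$. Arbitrarily large gradients of salt are thus included.
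\end{itemize}

\paragraph{Step 2: large times.}
When $S=0$, the limit problem has the global solution $c^0=1$, with
\begin{equation}\label{HS}
\begin{aligned}
\Delta\phi^0=0,\qquad -\Delta u^0+\na p^0=0,\qquad \dv u^0&=0&&\text{in }\Omega,\\
\pa_\nu\phi^0=0,\qquad u^0&=\zeta\,\na_\Gamma\phi^0&&\text{on }\Gamma,
\end{aligned}
\end{equation}
and $2\sinh(\zeta/2)=\sigma$. This is the Helmholtz--Smoluchowski model. It remains valid for all times, however strong the field.

\begin{thm}\label{thm2}
Assume that $S=0$, and that $E$ and each of its derivatives are bounded on $\R$. There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, the solution of \eqref{main}--\eqref{init} is global and satisfies \eqref{estimate} for all $t\ge0$, with $c^0=1$ and $(\phi^0,u^0)$ given by \eqref{HS}.
\end{thm}

Define the effective conductivity matrix $\Sigma$ of $\Omega$ by $\Sigma E=-\int_\Omega\na\phi^0$, with $\phi^0$ as in \eqref{HS}. We obtain Smoluchowski's formula for the flow through a porous plug.

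\begin{coro}\label{coro}
If moreover $\sigma$ is constant, then $u^0=\zeta\na\phi^0$ in all of $\Omega$, and
$$\sup_{t\ge0}\Big|\int_\Omega u^\eps(t)+\zeta\,\Sigma E(t)\Big|\le C\eps .$$
\end{coro}

The core of the proof is the stability estimate of Section \ref{sec_stab}. It starts from the quadratic part of the free energy, which is a standard tool at fixed $\eps$ \cite{BFS,CI}. The dissipation of this energy controls only $\eps\na v$, where $v$ is the error on the velocity. Used directly, this gives a growth factor $e^{Ct/\eps^2}$. We show by duality that $v$ is bounded in $L^2$, \emph{uniformly in $\eps$}, by the $H^1$ norm of the error on the electrochemical potentials (Lemma \ref{lem_dual}). The nonlinear terms then cost only powers of $\eps$. As is usual for boundary layers, see for instance \cite{Gre}, we compensate for them by an expansion of high order, built in Section \ref{sec_exp}.

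\section{Boundary layer profiles: definitions and estimates}\label{sec_prof}

Time ranges over $(-\infty,T]$ for Theorem \ref{thm1}, and over $\R$ for Theorem \ref{thm2}. All bounds are uniform in $t$ and in small $\eps$. We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\Omega)$ and $H^k(\Omega)$. A quantity is $O(\eps^\infty)$ if it is $O(\eps^L)$ for all $L$. A family of functions is \emph{negligible} if each of its derivatives is $O(\eps^\infty)$ in $L^\infty$.

Let $n$ be a smooth vector field on $\overline\Omega$, equal to $\na d$ near the support of $\kappa(d)$. There $\pa_nn=0$, and $n=-\nu$ on $\Gamma$. We denote by $\cL$ the space of smooth functions $F(t,y,s)$ such that each derivative of $F$ decays exponentially in $s$, uniformly in $(t,y)$. We set $\omega=e^{-\alpha d/\eps}$, where $\alpha>0$ is small and may be decreased finitely many times. The trace inequality on the surfaces $\{d=\text{const}\}$ and Hardy's inequality give
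\begin{equation}\label{weights}
\|\omega^{1/2}f\|\le C\eps^{1/2}\|f\|_1\quad\text{for }f\in H^1,\qquad \|\omega f\|\le C\eps\|f\|_1\quad\text{for }f\in H^1_0 .
\end{equation}
The profiles \eqref{profiles} belong to $\cL$, and
\begin{equation}\label{GC}
\pa_s\Phi^0=-2\sqrt{c^0}\sinh(\Phi^0/2),\qquad \pa_s^2\Phi^0=c^0\sinh\Phi^0,\qquad \Phi^0|_{s=0}=\zeta,\qquad -\pa_s\Phi^0|_{s=0}=\sigma .
\end{equation}
In equations for profiles, functions of $x$ such as $c^0$ stand for their traces on $\Gamma$.

\begin{lemma}\label{lem_ode}
Let $F\in\cL$, and let $g(t,y)$ be smooth with bounded derivatives. There is a unique $Y\in\cL$ such that $-\pa_s^2Y+c^0\cosh(\Phi^0)\,Y=F$ and $\pa_sY|_{s=0}=g$.
\end{lemma}
\begin{proof}
The Lax--Milgram lemma gives a unique solution in $H^1(\R_+)$, which depends smoothly on $(t,y)$. For small $a>0$, large multiples of $\pm e^{-as}$ are barriers. Derivatives in $(t,y)$ solve problems of the same form, and derivatives in $s$ are obtained from the equation.
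\end{proof}

We denote by $A\in\cL$ the solution of
\begin{equation}\label{defA}
-\pa_s^2A+c^0\cosh(\Phi^0)A=-c^0\sinh\Phi^0,\qquad \pa_sA|_{s=0}=0 .
\end{equation}
The next lemma is where incompressibility and the no-slip condition enter. In both estimates, the Cauchy--Schwarz inequality and \eqref{weights} alone would lose a factor $\eps^{-1/2}$.

\begin{lemma}\label{lem_layer}
Let $F\in\cL$ and $f\in H^1(\Omega)$.
\begin{enumerate}
\item If $b\in L^2(\Omega)^3$ and $\dv b\in L^2(\Omega)$, then
$\big|\eps^{-1}\int_\Omega fF_\eps\, b\cdot n\big|\le C\|f\|_1(\|b\|+\|\dv b\|)$.
\item If $w\in (H^2\cap H^1_0)(\Omega)^3$ and $\dv w=0$, then $h=n\cdot\pa_nw$ belongs to $H^1_0(\Omega)$, and
$\big|\eps^{-2}\int_\Omega fF_\eps\, h\big|\le C\|f\|_1\|w\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Item 1.} The function $G=\kappa(d)\int_0^{d/\eps}F(t,y,s)\,ds$ is bounded and vanishes on $\Gamma$. Moreover, $\na G=\eps^{-1}F_\eps n+O(1)$. Since $fG\in H^1_0$,
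$$\int_\Omega f\,b\cdot\na G=-\int_\Omega G\,(b\cdot\na f+f\dv b),$$
and the estimate follows.

\textit{Item 2.} The tangential derivatives of $w$ vanish on $\Gamma$, so that $h=\dv w=0$ there. Let $\tilde F=-\int_s^\infty F\in\cL$. Up to a negligible term, $\eps^{-1}F_\eps=\pa_n\tilde F_\eps$. After an integration by parts, it remains to bound
$$\eps^{-1}\int_\Omega\tilde F_\eps\,h\dv(fn)+\eps^{-1}\int_\Omega f\tilde F_\eps\,\pa_nh .$$
The first term is handled by the second inequality in \eqref{weights}. In the second term, $\pa_nh=b\cdot n$ with $b=\sum_{j,k}n_jn_k\pa_j\pa_kw$. As $\dv w=0$, we have $\dv b=\sum_{i,j,k}\pa_i(n_jn_k)\pa_j\pa_kw_i$. Hence $\|b\|+\|\dv b\|\le C\|w\|_2$, and item 1 applies.
\end{proof}

\section{Stability of approximate solutions}\label{sec_stab}

We call \emph{approximate solution} a family of smooth functions $(\bar c_\pm,\bar\phi,\bar u)$ with the following properties.
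\begin{itemize}
\item It solves \eqref{main}, with the applied field $E$, except that $S$ is replaced by $S+r_\pm$. The residuals $r_\pm$ are negligible and have zero mean.
\item The functions $\bar c_\pm|_{t=0}-e^{\mp\phi^{eq}}$ are negligible and have zero mean.
\item With $\bar\mu_\pm=\log\bar c_\pm\pm\bar\phi$, one has pointwise
\begin{gather}
\bar c_\pm=c^0e^{\mp\Phi^0_\eps}+O(\eps),\qquad |\pa_t\bar c_\pm|+\eps|\na\bar c_\pm|\le C,\qquad \bar u=u^0+U^0_\eps+O(\eps),\label{H1}\\
\na\bar\mu_\pm=\na(\log c^0\pm\phi^0)+O(\eps+\omega),\label{H2}\\
\na\bar\phi=\eps^{-1}(\pa_s\Phi^0)_\eps\,n+O(1),\qquad \na^2\bar\phi=\eps^{-2}(\pa_s^2\Phi^0)_\eps\,n\otimes n+O(1+\eps^{-1}\omega).\label{H3}
\end{gather}
\end{itemize}
In particular, $\bar c_\pm$ is bounded above and below by positive constants, and $\bar u$ and $\na\bar\mu_\pm$ are bounded. This section is devoted to the following result.

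\begin{prop}\label{prop_stab}
In the setting of Theorem \ref{thm1} or Theorem \ref{thm2}, let $(\bar c_\pm,\bar\phi,\bar u)$ be an approximate solution. For small $\eps$, the solution of \eqref{main}--\eqref{init} exists on $[0,T]$, respectively on $[0,\infty)$, and
$$\sup_t\Big(\sum_\pm\|c^\eps_\pm-\bar c_\pm\|_1+\|\na(\phi^\eps-\bar\phi)\|_2+\|u^\eps-\bar u\|_2\Big)=O(\eps^\infty).$$
\end{prop}

\subsection{The error equations}

For fixed $\eps$, the potential $\phi\in H^3$ and the velocity $u\in H^2$ are determined by $c_\pm\in H^1$. (We add a constant to Gauss's law to make it solvable. This constant vanishes at $t=0$, hence at all times by conservation of charge.) Thus \eqref{main} is a semilinear heat system with the linear boundary conditions $\pa_\nu c_\pm\pm\eps^{-1}\sigma c_\pm=0$. Its nonlinearity is Lipschitz on bounded sets from $H^1$ to $L^2$. By standard theory \cite[Chapter 3]{Hen}, it has a unique maximal solution, which is continuous in $H^1$ and locally in $L^2_tH^2\cap H^1_tL^2$. This solution continues as long as its $H^1$ norm stays bounded.

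We set
$$\eta_\pm=c^\eps_\pm-\bar c_\pm,\qquad \psi=\phi^\eps-\bar\phi,\qquad v=u^\eps-\bar u,\qquad m_\pm=\frac{\eta_\pm}{\bar c_\pm}\pm\psi,$$
with the normalization $\int_\Omega\psi=0$. The functions $m_\pm$ are the linearized errors on the electrochemical potentials. We write $\eta$, $m$, $r$ for the corresponding pairs. From the identity
\begin{equation}\label{ident}
\na\eta_\pm\pm(\eta_\pm\na\bar\phi+\bar c_\pm\na\psi)=\bar c_\pm\na m_\pm+\eta_\pm\na\bar\mu_\pm,
\end{equation}
we obtain
\begin{align}
\pa_t\eta_\pm+\dv\big(\eta_\pm(\bar u-D_\pm\na\bar\mu_\pm)+\bar c_\pm v-D_\pm\bar c_\pm\na m_\pm+G_\pm\big)&=-r_\pm,\label{eq_eta}\\
-2\eps^2\Delta\psi&=\eta_+-\eta_-,\label{eq_psi}\\
-\Delta v+\na q=\Delta\psi\,\na\bar\phi+\Delta\bar\phi\,\na\psi+\Delta\psi\,\na\psi,\qquad \dv v&=0,\label{eq_v}
\end{align}
where $G_\pm=\eta_\pm(v\mp D_\pm\na\psi)$. On $\Gamma$, the normal flux in \eqref{eq_eta} vanishes, $\pa_\nu\psi=0$ and $v=0$. In particular $\int_\Omega\eta_\pm=0$.

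We work on an interval $[0,t_*]$ on which
\begin{equation}\label{boot}
\|\eta\|_1\le\eps^5 .
\end{equation}
No constant below depends on $t_*$. Elliptic regularity for \eqref{eq_psi} and \eqref{eq_v} gives the crude bounds
\begin{equation}\label{crude}
\|\psi\|_3\le C\eps^{-2}\|\eta\|_1,\qquad \|v\|_2\le C\eps^{-4}\|\eta\|,\qquad \|G_\pm\|+\|\Delta\psi\,\na\psi\|\le C\eps\|\eta\| .
\end{equation}

\subsection{From $m$ to $\psi$}

Write $m_\pm=\xi\pm\theta$, $\bar b=\frac12(\bar c_++\bar c_-)$ and $\bar\rho=\frac12(\bar c_+-\bar c_-)$. Since $\eta_\pm=\bar c_\pm(m_\pm\mp\psi)$, equation \eqref{eq_psi} reads
\begin{equation}\label{screen}
-\eps^2\Delta\psi+\bar b\psi=\bar b\theta+\bar\rho\xi,\qquad \pa_\nu\psi|_\Gamma=0 .
\end{equation}
Testing with $\psi$, we get $\|\psi\|+\eps\|\na\psi\|\le C\|m\|$. Also $|\int_\Omega m_\pm|\le C\|\eta\|$, because $\psi$ has zero mean. Therefore
\begin{equation}\label{norms}
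\|\eta\|+\eps\|\na\psi\|\le C\|m\|,\qquad \|\eta\|_1\le C\eps^{-1}\|m\|_1,\qquad \|m\|_1\le C(\|\na m\|+\|\eta\|).
\end{equation}
The potential $\psi$ has a boundary layer of its own, which we now isolate.

\begin{lemma}\label{lem_psi}
One has $\psi=\theta+A_\eps\xi+\chi$, with $\|\chi\|+\eps\|\na\chi\|\le C\eps\|m\|_1$.
\end{lemma}
\begin{proof}
Since $\pa_\nu A_\eps=0$ on $\Gamma$, equation \eqref{screen} gives, for all $f\in H^1(\Omega)$,
\begin{multline*}
\int_\Omega\big(\eps^2\na\chi\cdot\na f+\bar b\chi f\big)=-\eps^2\int_\Omega(\na\theta+A_\eps\na\xi)\cdot\na f\\
+\int_\Omega\Big(\eps^2\na A_\eps\cdot\na\xi+(\eps^2\Delta A_\eps-\bar bA_\eps+\bar\rho)\,\xi\Big)f .
\end{multline*}
By \eqref{H1}, $\bar b=c^0\cosh\Phi^0_\eps+O(\eps)$ and $\bar\rho=-c^0\sinh\Phi^0_\eps+O(\eps)$. Hence \eqref{defA} yields $\eps^2\Delta A_\eps-\bar bA_\eps+\bar\rho=O(\eps)$. The right-hand side is thus at most $C\eps\|m\|_1(\eps\|\na f\|+\|f\|)$, and we take $f=\chi$.
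\end{proof}

\subsection{From $\psi$ to $v$}

\begin{lemma}\label{lem_dual}
One has $\|v\|\le C\|m\|_1$.
\end{lemma}
\begin{proof}
As in \cite[Section 3]{GM}, we argue by duality. Let $w$ solve
$$-\Delta w+\na\pi=v,\qquad \dv w=0,\qquad w|_\Gamma=0,$$
so that $\|w\|_2\le C\|v\|$, see \cite[Chapter IV]{Gal}. Testing \eqref{eq_v} with $w$ gives
$$\|v\|^2=\mathcal T+\int_\Omega\Delta\psi\,\na\psi\cdot w,\qquad \mathcal T=\int_\Omega(\Delta\psi\,\na\bar\phi+\Delta\bar\phi\,\na\psi)\cdot w .$$
In view of \eqref{crude} and \eqref{norms}, it suffices to show that $|\mathcal T|\le C\|m\|_1\|w\|_2$.

We move all derivatives away from $\psi$. The two terms containing $w\cdot\na\Delta\bar\phi$ cancel, and
$$\mathcal T=\int_\Omega\psi\,\big(\Delta w\cdot\na\bar\phi+2\na w:\na^2\bar\phi\big)-\int_\Gamma\psi\,\pa_\nu w\cdot\na\bar\phi .$$
Let $h=n\cdot\pa_nw$, which vanishes on $\Gamma$. By \eqref{H3},
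\begin{equation}\label{Tmain}
\mathcal T=\eps^{-1}\int_\Omega\psi\,(\pa_s\Phi^0)_\eps\,\Delta w\cdot n+2\eps^{-2}\int_\Omega\psi\,(\pa_s^2\Phi^0)_\eps\,h+\mathcal T',
\end{equation}
where
$$|\mathcal T'|\le C\int_\Omega|\psi|\big(|\Delta w|+(1+\eps^{-1}\omega)|\na w|\big)+C\int_\Gamma|\psi||\na w| .$$
By Lemma \ref{lem_psi}, $|\psi|\le C(|\theta|+|\xi|+|\chi|)$, and these three functions are bounded in $H^1$ by $C\|m\|_1$. The first inequality in \eqref{weights} and the trace theorem give $|\mathcal T'|\le C\|m\|_1\|w\|_2$.

We insert $\psi=\theta+A_\eps\xi+\chi$ in the two integrals of \eqref{Tmain}. By the second inequality in \eqref{weights}, the contribution of $\chi$ is at most
$$C\|\chi\|\big(\eps^{-1}\|\Delta w\|+\eps^{-2}\|\omega h\|\big)\le C\|m\|_1\|w\|_2 .$$
Up to negligible coefficients, the remaining terms are those of Lemma \ref{lem_layer}, with $f=\theta$ or $f=\xi$. In item 1 we take $b=\Delta w$, which is divergence free. This concludes the proof.
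\end{proof}

\subsection{Energy estimate}

Let
$$\cE=\frac12\sum_\pm\int_\Omega\frac{\eta_\pm^2}{\bar c_\pm}+\eps^2\|\na\psi\|^2 .$$
By \eqref{eq_psi},
$$\cE'=\sum_\pm\int_\Omega\Big(m_\pm\,\pa_t\eta_\pm-\frac{\eta_\pm^2\,\pa_t\bar c_\pm}{2\bar c_\pm^2}\Big).$$
When we substitute \eqref{eq_eta}, the term $\sum_\pm\int\bar c_\pm v\cdot\na m_\pm$ appears. It is cancelled by the Stokes equation. Indeed, Gauss's law and \eqref{ident} give
$$2\eps^2(\Delta\psi\,\na\bar\phi+\Delta\bar\phi\,\na\psi)=-\sum_\pm\big(\bar c_\pm\na m_\pm+\eta_\pm\na\bar\mu_\pm-\na\eta_\pm\big).$$
We test \eqref{eq_v} with $2\eps^2v$ and add the result to the equation for $\cE'$:
\begin{multline*}
\cE'+\sum_\pm D_\pm\int_\Omega\bar c_\pm|\na m_\pm|^2+2\eps^2\|\na v\|^2
=\sum_\pm\int_\Omega\eta_\pm\Big((\bar u-D_\pm\na\bar\mu_\pm)\cdot\na m_\pm-v\cdot\na\bar\mu_\pm\Big)\\
+\sum_\pm\int_\Omega\Big(G_\pm\cdot\na m_\pm-r_\pm m_\pm-\frac{\eta_\pm^2\,\pa_t\bar c_\pm}{2\bar c_\pm^2}\Big)+2\eps^2\int_\Omega\Delta\psi\,\na\psi\cdot v .
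\end{multline*}
By Lemma \ref{lem_dual}, \eqref{crude} and \eqref{norms}, the right-hand side is at most $C(\|\eta\|+\|r\|)\|m\|_1$. Using \eqref{norms} once more, we find $\lambda_0>0$ such that
\begin{equation}\label{energy}
\cE'+\lambda_0\big(\cE+\|m\|_1^2\big)\le C\big(\|\eta\|^2+\|r\|^2\big).
\end{equation}
We claim that, for some $\lambda>0$,
\begin{equation}\label{claim}
\sup_{t\le t_*}\Big(\cE(t)+\int_0^te^{-\lambda(t-\tau)}\|m(\tau)\|_1^2\,d\tau\Big)=O(\eps^\infty).
\end{equation}
In the setting of Theorem \ref{thm1}, this is Gronwall's lemma, since $\|\eta\|^2\le C\cE$ and $\cE(0)=O(\eps^\infty)$.

\subsection{Large times}

We now prove \eqref{claim} in the setting of Theorem \ref{thm2}, where $c^0=1$. The point is that the salt then obeys an advection--diffusion equation, up to small errors. Let
$$N=\sum_\pm\frac{D}{2D_\pm}\,\eta_\pm .$$
The two weights add up to $1$, and $N$ has zero mean. Lemma \ref{lem_psi} gives $\eta_\pm=\bar c_\pm(\xi\mp A_\eps\xi\mp\chi)$, so that by \eqref{weights}
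\begin{equation}\label{etaxi}
\|\eta_\pm-\xi\|+\|N-\xi\|\le C\eps^{1/2}\|m\|_1 .
\end{equation}
By \eqref{eq_eta}, $\pa_tN+\dv j=-\sum_\pm\frac{D}{2D_\pm}r_\pm$, with $j\cdot\nu=0$ on $\Gamma$. By \eqref{H1} and \eqref{H2},
$$j=Nu^0+v-D\na\xi-\tfrac D2(\eta_+-\eta_-)\na\phi^0+O\Big((\eps+\omega)(|\eta|+|v|+|\na m|)+|G_+|+|G_-|\Big).$$
Let $z\in H^2(\Omega)$ satisfy $\pa_\nu z=0$. Then $\int v\cdot\na z=0$, $-\int\na\xi\cdot\na z=\int\xi\Delta z$, and $\|(\eps+\omega)\na z\|\le C\eps^{1/2}\|z\|_2$. From \eqref{etaxi}, \eqref{crude} and Lemma \ref{lem_dual}, we deduce
\begin{equation}\label{eqN}
\Big|\int_\Omega\pa_tN\,z-\int_\Omega N\,(u^0\cdot\na z+D\Delta z)\Big|\le C\big(\eps^{1/2}\|m\|_1+\|r\|\big)\|z\|_2 .
\end{equation}

We use duality a second time. Fix $t\le t_*$, and solve backward in time
$$\pa_\tau z+u^0\cdot\na z+D\Delta z=-e^{\lambda\tau}N\quad\text{for }0<\tau<t,\qquad \pa_\nu z|_\Gamma=0,\qquad z(t)=0 .$$
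The field $u^0$ is bounded, divergence free and tangent to $\Gamma$. In particular, $z$ has zero mean. We test the equation with $e^{-\lambda\tau}z$, then with $e^{-\lambda\tau}\Delta z$, and use Poincar\'e's inequality. For a small $\lambda\in(0,\lambda_0)$, depending only on $\lambda_0$, $D$ and $\Omega$, this gives
$$\|z(0)\|^2+\int_0^te^{-\lambda\tau}\|z\|_2^2\,d\tau\le C\int_0^te^{\lambda\tau}\|N\|^2\,d\tau,$$
with $C$ independent of $t$. We integrate \eqref{eqN} in time with this $z$, and use \eqref{etaxi} to pass from $N$ to $\eta$:
$$\int_0^te^{\lambda\tau}\|\eta\|^2\,d\tau\le C\|\eta(0)\|^2+C\int_0^te^{\lambda\tau}\big(\eps\|m\|_1^2+\|r\|^2\big)\,d\tau .$$
Finally, we multiply \eqref{energy} by $e^{\lambda\tau}$, integrate, and insert this bound. For small $\eps$, the term $\eps\|m\|_1^2$ is absorbed by the left-hand side, and \eqref{claim} follows.

\subsection{End of the proof of Proposition \ref{prop_stab}}

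We write \eqref{eq_eta} as $\pa_t\eta_\pm-D_\pm\Delta\eta_\pm=f_\pm$, with $\pa_\nu\eta_\pm\pm\eps^{-1}\sigma\eta_\pm=0$ on $\Gamma$ and
$$f_\pm=-(\bar u+v)\cdot\na\eta_\pm-v\cdot\na\bar c_\pm\pm D_\pm\dv(\eta_\pm\na\bar\phi+\bar c_\pm\na\psi+\eta_\pm\na\psi)-r_\pm .$$
By \eqref{boot}, \eqref{crude} and \eqref{norms},
$$\|f_\pm\|\le C\eps^{-5}\|\eta\|_1+\|r\|\le C\eps^{-6}\|m\|_1+\|r\| .$$
Let $Q_\pm=\|\na\eta_\pm\|^2\pm\eps^{-1}\int_\Gamma\sigma\eta_\pm^2$, so that $|Q_\pm|\le C\eps^{-3}\|m\|_1^2$. Testing with $\pa_t\eta_\pm$, we get
$$Q_\pm'+\lambda Q_\pm\le C\big(\eps^{-12}\|m\|_1^2+\|r\|^2\big).$$
By \eqref{claim}, $Q_\pm\le O(\eps^\infty)$ on $[0,t_*]$. The trace inequality gives $\|\eta_\pm\|_1^2\le2Q_\pm+C\eps^{-2}\|\eta_\pm\|^2$. Hence $\|\eta\|_1=O(\eps^\infty)$, uniformly in $t_*$.

For small $\eps$, this strictly improves \eqref{boot}, which holds at $t=0$. By continuity, \eqref{boot} holds on the whole time interval, and the solution exists there. The bounds on $\psi$ and $v$ follow from \eqref{crude}. \qed

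\section{Construction of the approximate solution}\label{sec_exp}

\subsection{Asymptotic expansion}

We use formal series $\sum_k\eps^k\big(f^k(t,x)+F^k(t,y,s)\big)$, made of an outer part and a layer part, with $F^k\in\cL$. To multiply an outer term by a profile, we expand it in powers of $d=\eps s$. On profiles, the gradient acts as
$$\na=\eps^{-1}n\,\pa_s+\na_\Gamma+\sum_{j\ge1}(\eps s)^jX_j,$$
where the $X_j$ are tangential first-order operators with tangent values. An equation holds formally if its outer and layer parts both vanish. A boundary condition is imposed on the sum of the two parts at $d=s=0$.

We look for a formal solution of \eqref{main} of the form
\begin{gather*}
\phi=\sum_{k\ge0}\eps^k(\phi^k+\Phi^k),\qquad u=\sum_{k\ge0}\eps^k(u^k+U^k),\qquad p=\sum_{k\ge0}\eps^k(p^k+\eps^{-2}P^k),\\
c_\pm=\Big(\sum_{k\ge0}\eps^kc^k_\pm\Big)\exp\Big(\sum_{k\ge1}\eps^kM^k_\pm\mp\sum_{k\ge0}\eps^k\Phi^k\Big).
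\end{gather*}
The layer part of $\mu_\pm=\log c_\pm\pm\phi$ is then $\sum_{k\ge1}\eps^kM^k_\pm$. Consequently, the flux $c_\pm(u-D_\pm\na\mu_\pm)$ contains no negative power of $\eps$. We write it as $\sum_k\eps^k(j^k_\pm+J^k_\pm)$, and we write $C_\pm=\sum_k\eps^kC^k_\pm$ for the layer part of $c_\pm$. The outer part of Gauss's law holds if we set
$$c^k_\pm=c^k\mp\Delta\phi^{k-2},$$
with the convention that terms of negative index are zero.

At stage $k$ we determine $c^k,\phi^k,u^k,p^k,\Phi^k,U^k,P^k$ and $M^{k+1}_\pm$. To do so, we impose the outer equations and the boundary conditions at order $\eps^k$, and the following layer equations:
\begin{itemize}
\item incompressibility and the two ionic equations at order $\eps^{k-1}$;
\item Gauss's law at order $\eps^k$;
\item the Stokes equation, at order $\eps^{k-3}$ for its normal component and at order $\eps^{k-2}$ for its tangential component.
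\end{itemize}

\paragraph{The leading order.}
Incompressibility and the ionic equations give $U^0\cdot n=0$ and $J^0_\pm\cdot n=0$. The outer problem is then \eqref{limit}. Gauss's law and the condition on the wall charge are satisfied by $\Phi^0$, see \eqref{GC}. The Stokes equation gives
$$P^0=\tfrac12(\pa_s\Phi^0)^2=c^0(\cosh\Phi^0-1),$$
and then
\begin{equation}\label{U0}
\pa_s^2U^0=\na_\Gamma P^0-\pa_s^2\Phi^0\,\na_\Gamma(\phi^0+\Phi^0)=c^0(\cosh\Phi^0-1)\,\na_\Gamma\log c^0-c^0\sinh\Phi^0\,\na_\Gamma\phi^0 .
\end{equation}
By \eqref{GC}, $\pa_s^2\big(4\log\cosh(\Phi^0/4)\big)=c^0(\cosh\Phi^0-1)$. The decaying solution of \eqref{U0} is therefore the profile in \eqref{profiles}. The no-slip condition $u^0+U^0|_{s=0}=0$ is exactly the wall law \eqref{slip}. Finally, $J^0_\pm\cdot n=0$ holds with $M^1_\pm=0$.

\paragraph{Higher orders: the layer equations.}
Let $k\ge1$. Dots stand for profiles, or boundary data, that are known from the previous stages.

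Incompressibility and the ionic equations read $\pa_s(U^k\cdot n)=\cdots$ and $\pa_s(J^k_\pm\cdot n)=\cdots$. They determine $U^k\cdot n$, as well as the value $\mathcal J^k_\pm\in\cL$ that $J^k_\pm\cdot n$ must take. Gauss's law and the condition on the wall charge read
$$-\pa_s^2\Phi^k+c^0\cosh(\Phi^0)\,\Phi^k=-c^k\sinh\Phi^0+\cdots,\qquad \pa_s\Phi^k|_{s=0}=\pa_\nu\phi^{k-1}.$$
By Lemma \ref{lem_ode}, $\Phi^k=(c^k/c^0)A+\cdots$. The Stokes equation gives $P^k=\pa_s\Phi^0\,\pa_s\Phi^k+\cdots$ and, for the tangential part $U^k_\tau$ of $U^k$,
$$\pa_s^2U^k_\tau=\na_\Gamma P^k-\pa_s^2\Phi^k\,\na_\Gamma(\phi^0+\Phi^0)-\pa_s^2\Phi^0\,\na_\Gamma(\phi^k+\Phi^k)+\cdots .$$
Integrating twice from $s=\infty$, we turn the no-slip condition into
$$u^k|_\Gamma=\mathcal B(c^k,\phi^k)+g_3 .$$
Here $g_3$ is known, and $g_3\cdot n=-U^k\cdot n|_{s=0}$. The field $\mathcal B(c^k,\phi^k)$ is tangent to $\Gamma$, and is a linear combination of $c^k$, $\na_\Gamma c^k$ and $\na_\Gamma\phi^k$ with smooth coefficients.

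\paragraph{Higher orders: the outer problem.}
The ionic equations and the no-flux conditions are
\begin{equation}\label{outerk}
\pa_tc^k_\pm+\dv j^k_\pm=0\ \text{ in }\Omega,\qquad j^k_\pm\cdot\nu=\mathcal J^k_\pm|_{s=0}\ \text{ on }\Gamma .
\end{equation}
Up to known terms, $j^k_\pm=c^ku^0+c^0u^k-D_\pm(\na c^k\pm c^k\na\phi^0\pm c^0\na\phi^k)$. We take the sum of the two equations with the weights $D/(2D_\pm)$, and their difference. Together with the Stokes equation, this gives
\begin{equation}\label{linear}
\begin{aligned}
\pa_tc^k+u^0\cdot\na c^k+u^k\cdot\na c^0-D\Delta c^k&=f_1,&\pa_\nu c^k|_\Gamma&=g_1,\\
\dv(c^0\na\phi^k+c^k\na\phi^0-\beta\na c^k)&=f_2,&\pa_\nu\phi^k|_\Gamma&=g_2,\\
-\Delta u^k+\na p^k-\Delta\phi^k\na\phi^0-\Delta\phi^0\na\phi^k&=f_3,&\qquad u^k|_\Gamma&=\mathcal B(c^k,\phi^k)+g_3,
\end{aligned}
\end{equation}
with $\dv u^k=0$, periodic unknowns, and known smooth data $f_i,g_i$. This system is solved in Lemma \ref{lem_lin}, provided that the data vanish for $t\le0$ and satisfy
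\begin{equation}\label{compat}
\int_\Gamma g_3\cdot\nu=0,\qquad \int_\Omega f_2=\int_\Gamma(c^0g_2-\beta g_1).
\end{equation}

We first check \eqref{compat}. If $F$ is a series of profiles, then $\int_\Omega F_\eps$ has an expansion in powers of $\eps$. We denote the coefficient of $\eps^k$ by $\langle F\rangle_k$. It involves only the terms of $F$ of order at most $k-1$. For a vector-valued series, the divergence theorem gives $\langle\dv F\rangle_k=\int_\Gamma F^k\cdot\nu|_{s=0}$. Applied to the layer part of $u$, this proves the first condition. Applied to the layer part of the ionic equations, it gives
\begin{equation}\label{layermass}
\frac d{dt}\langle C_\pm\rangle_k=\int_\Gamma\mathcal J^k_\pm|_{s=0}.
\end{equation}
The second condition in \eqref{compat} is the integrated form of the difference of the two equations \eqref{outerk}. By \eqref{layermass}, it says that $\int_\Omega(c^k_+-c^k_-)+\langle C_+-C_-\rangle_k$ is independent of time. This is true, because Gauss's law and the condition on the wall charge at the previous orders give
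$$\int_\Omega(c^k_+-c^k_-)+\langle C_+-C_-\rangle_k=-2\int_\Gamma\big(\pa_\nu\phi^{k-2}-\pa_s\Phi^{k-1}|_{s=0}\big)=-2\,\delta_{k1}\int_\Gamma\sigma .$$

We next consider negative times. Lemma \ref{lem_ode} provides a stationary series of profiles $\Phi^{eq}$ that solves the Poisson--Boltzmann problem in \eqref{init} formally. Then
$$c_\pm=e^{\mp\Phi^{eq}},\qquad\phi=\Phi^{eq},\qquad u=0,\qquad p=\eps^{-2}(\cosh\Phi^{eq}-1)$$
is a formal solution of \eqref{main} for $t\le0$, and its outer terms of order $k\ge1$ vanish. Suppose that our terms from the previous stages agree with this solution for $t\le0$. Then zero solves \eqref{linear} for $t\le0$, so the data vanish there. The terms of stage $k$ then agree with this solution as well.

Lemma \ref{lem_lin} therefore provides $(c^k,\phi^k,u^k,p^k)$, which in turn determine $\Phi^k,P^k,U^k$. It remains to impose $J^k_\pm\cdot n=\mathcal J^k_\pm$. We have
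$$J^k_\pm\cdot n=-D_\pm c^0e^{\mp\Phi^0}\pa_sM^{k+1}_\pm+\text{(a profile that is now known)},$$
which defines $M^{k+1}_\pm\in\cL$ and completes stage $k$.

Note that, by \eqref{outerk} and \eqref{layermass},
\begin{equation}\label{mass}
\int_\Omega c^k_\pm+\langle C_\pm\rangle_k\quad\text{is independent of $t$, for all }k\ge1 .
\end{equation}
In the setting of Theorem \ref{thm2}, this shows that $\int_\Omega c^k$ is bounded on $\R$. By the last assertion of Lemma \ref{lem_lin} and induction, all the terms are bounded uniformly in time, together with their derivatives.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

We replace each profile $F$ by $F_\eps$, and truncate the series at an order that tends to infinity slowly enough as $\eps\to0$. We obtain smooth functions $\tilde c_\pm,\tilde\phi,\tilde u,\tilde p$, which admit the series as asymptotic expansions. They satisfy all equations and boundary conditions in \eqref{main} up to negligible errors. Bounds \eqref{H1}--\eqref{H3} can be read off from the expansions.

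At $t=0$, we have $\tilde c_\pm=e^{\mp\tilde\phi}$, and $\tilde\phi$ solves the Poisson--Boltzmann problem up to negligible errors. Let $\vartheta$ be a smooth function with $\pa_\nu\vartheta=1$ on $\Gamma$. For any $L$ and small $\eps$, the functions $\tilde\phi\pm\eps^L(1+\eps\vartheta)$ are a supersolution and a subsolution of this problem. Hence $\phi^{eq}-\tilde\phi|_{t=0}=O(\eps^\infty)$ in $L^\infty$. By elliptic regularity, this difference is negligible.

We now correct the concentrations. Fix $\varrho\in C^\infty_c(\Omega)$ with integral $1$, and set
$$\bar c_\pm=\tilde c_\pm+d\,\kappa(d)\,h_\pm(t,y)+\ell_\pm(t)\,\varrho .$$
We choose $h_\pm$, and then $\ell_\pm$, so that
$$\pa_\nu\bar c_\pm\pm\eps^{-1}\sigma\bar c_\pm=0\ \text{ on }\Gamma,\qquad \int_\Omega\bar c_\pm(t)=\int_\Omega e^{\mp\phi^{eq}}+\int_0^t\!\!\int_\Omega S .$$
Both corrections are negligible; for $\ell_\pm$ this follows from \eqref{mass}. The total charge is now exact, so we may define $\bar\phi$ by solving Gauss's law exactly, with its boundary condition. We then define $\bar u$ by solving the Stokes problem exactly, with the force $\Delta\bar\phi\,\na\bar\phi$. By elliptic regularity, $\na(\bar\phi-\tilde\phi)$ and $\bar u-\tilde u$ are negligible. The residuals $r_\pm$ are thus negligible, and they have zero mean by the choice of $\ell_\pm$.

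Hence $(\bar c_\pm,\bar\phi,\bar u)$ is an approximate solution in the sense of Section \ref{sec_stab}, and $\bar\phi=\phi^0+\Phi^0_\eps+O(\eps)$ up to a function of time. Both theorems follow from Proposition \ref{prop_stab} and the embedding $H^2\subset L^\infty$. \qed

\subsection{Uniform charge: proof of Corollary \ref{coro}}

If $\sigma$ is constant, so is $\zeta$. The field $\zeta\na\phi^0$ is periodic, harmonic and divergence free, and it equals $\zeta\na_\Gamma\phi^0$ on $\Gamma$. It therefore solves the Stokes problem in \eqref{HS}, with constant pressure, and coincides with $u^0$. It remains to integrate \eqref{estimate} over $\Omega$, using $\|U^0_\eps\|_{L^1}=O(\eps)$. \qed

\section{Final comments}

\subsection{Slip and electrophoresis}

Let $f=-\pa_s^2U^0$ be the net tangential force density in the layer, given by \eqref{U0}. The slip velocity is its first moment:
$$u^0|_\Gamma=\int_0^\infty sf(s)\,ds .$$
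The intrinsic convection discussed in \cite[Section 5.2]{GM} obeys the same rule. There, the excess force is of order one on a layer of width $\eps$, and the slip is of order $\eps^2$. Here the force is of order $\eps^{-2}$, so the wall law drives the flow at leading order.

Suppose now that the solid consists of one particle per period. The total stress
$$\na u+(\na u)^t-p\,\mathrm{Id}+\na\phi\otimes\na\phi-\tfrac12|\na\phi|^2\,\mathrm{Id}$$
is periodic and divergence free, so it exerts no net force on the particle. System \eqref{main} then describes an array of freely translating, non-rotating particles, seen in their own frame. For a uniform charge, Corollary \ref{coro} shows that their velocity relative to the mean velocity of the suspension is $\zeta\Sigma E+O(\eps)$. If the particle is then shrunk to a point, $\Sigma$ tends to the identity. We recover Smoluchowski's electrophoretic velocity $\zeta E$, whose independence of the shape was derived from the slip model in \cite{Mor}. Freely rotating particles are not covered by our theorems.

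\subsection{Regimes that are not covered}

Our constants depend on $\sigma$ and $E$. We say nothing about zeta potentials of order $|\log\eps|$, for which conduction inside the layer modifies the limit problem \cite{SY}. We also used that the walls block both species. Near ion-selective membranes, electroconvective instabilities are predicted \cite{RZ}, so that an analogue of Theorem \ref{thm2} is not expected for strong fields. Finally, data far from equilibrium would create initial layers, which we have not analysed.

\appendix
\section{The linearized limit system}

\begin{lemma}\label{lem_lin}
Let the data $f_i,g_i$ be smooth, vanish for $t\le0$, and satisfy \eqref{compat}. Then \eqref{linear}, with $\dv u^k=0$, has a smooth solution that vanishes for $t\le0$, with $\phi^k$ and $p^k$ of zero mean.

In the setting of Theorem \ref{thm2}, assume moreover that each derivative of the data is bounded on $\R$, and that $\int_\Omega c^k$ is bounded. Then each derivative of the solution is bounded on $\R$.
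\end{lemma}
\begin{proof}
Subtracting from $c^k$ a smooth lift of $g_1$, we may assume that $g_1=0$. Let $l\ge2$, and let $c^k\in H^l$ satisfy $\pa_\nu c^k=0$. By \eqref{compat}, the second line of \eqref{linear} determines $\phi^k\in H^l$. The Stokes problem then has a force in $H^{l-2}(\Omega)$, and boundary data in $H^{l-3/2}(\Gamma)$ with zero flux. It determines $u^k\in H^{l-1}$, see \cite[Chapter IV]{Gal}. The first line becomes
$$\pa_tc^k-D\Delta c^k+\mathcal K(t)c^k=f,\qquad \pa_\nu c^k|_\Gamma=0,$$
where $f$ is smooth, and $\mathcal K(t)$ is bounded from $H^l$ to $H^{l-1}$ and smooth in $t$.

The Neumann heat semigroup maps $H^1$ to $H^2$ with norm $O(t^{-1/2})$ for small $t$. Duhamel's formula therefore gives a unique solution, continuous with values in $H^2$ and zero for $t\le0$. Its difference quotients in time solve equations of the same form, and also vanish in the past. Hence $c^k$ is smooth in $t$ with values in $H^2$. Regularity in $x$ follows by iteration from $D\Delta c^k=\pa_tc^k+\mathcal Kc^k-f$.

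If $c^0=1$, then $\mathcal K=u^0\cdot\na$, where $u^0$ is divergence free and tangent to $\Gamma$. The energy estimate and Poincar\'e's inequality bound $c^k$ minus its mean in $L^2$, uniformly in time. The mean is bounded by assumption. Parabolic regularity on time intervals of unit length then bounds all derivatives of $c^k$, and hence those of $\phi^k$, $u^k$ and $p^k$.
\end{proof}

\end{document}
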